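\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\def\C{{\cal C}}
\def\cO{{\cal O}}
\def\ri{{\mathrm{i}}}
\def\bR{{\mathbb R}}
\def\bC{{\mathbb C}}
\def\1{{\mathbf 1}}
\def\bp{{\mathbf{\hat p}}}
\def\tr{\mathrm{tr}}
\def\diag{\mathrm{diag}}
\def\ext{\mathrm{ext}}
\def\red{\mathrm{red}}

\begin{document}

\vspace*{0.5cm}
\begin{center}
{\Large \bf On a triangular gauge for the duality between the hyperbolic
Sutherland and the rational Ruijsenaars-Schneider models}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{0.2cm}

\begin{abstract}
We give a short proof of the theorem of Feh\'er and Klim\v c\'\i k that
identifies a symplectic reduction of $T^*GL(n,\bC)$ with the phase space of the
rational Ruijsenaars-Schneider model. We replace the positive square root of the
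Lax matrix, which defines their gauge slice, by a triangular factor. This is a
gauge transformation, after which the coadjoint orbit variable is constant and
the symplectic form involves only the diagonal of the triangular factor. One
first order recursion then yields both the global cross section property and the
Darboux form of the reduced symplectic structure. No Poisson bracket and no
determinant has to be calculated.
\end{abstract}

\newpage

\section{Introduction}

In 1988, Ruijsenaars \cite{SR} found that the hyperbolic Sutherland model and the
rational Ruijsenaars-Schneider model \cite{RS} are related by a symplectomorphism
under which the particle positions of either model become action variables of the
other. Two decades later, Feh\'er and Klim\v c\'\i k \cite{FK} derived this
duality from a symplectic reduction of the kind introduced by Kazhdan, Kostant
and Sternberg \cite{KKS}. They exhibited two gauge slices for one reduced phase
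space. The Sutherland slice $S_1$ was already known \cite{KKS,OP}. Their main
result \cite[Theorem 2]{FK} concerns the Ruijsenaars slice $S_2$. It states that
$S_2$ is a global cross section of the gauge orbits, and that the variables
$(\hat p,\hat q)$ of the Ruijsenaars-Schneider Lax matrix $L_2$ are Darboux
coordinates on it.

The difficulty is that $S_2$ is built from the positive square root $L_2^{1/2}$.
This matrix is not known explicitly, and it enters both the cotangent bundle term
and the coadjoint orbit term of the symplectic form. We know of two proofs of the
Darboux property, and both go around the difficulty by means of Poisson brackets
of invariant functions. The original proof \cite{FK} imports the non-trivial fact
that the functions $\tr(L_2^a)$ are in involution with respect to the Darboux
form, and concludes by a density argument based on the asymptotics of a Jacobian.
Ayadi, Feh\'er and G\"orbe \cite[Appendix A]{AFG} removed the external input by
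using a method of Pusztai \cite{P}. They determine the Hamiltonian vector fields
of two families of invariants, evaluate three sets of brackets in two ways each,
and extract the brackets of $\hat p$ and $\hat q$ by inverting Vandermonde
matrices. In both cases the cross section property comes from a separate argument
of \cite{FK}, which rests on the Cauchy determinant formula.

In this paper we prove the whole theorem by direct substitution. A left unitary
gauge transformation can turn $L_2^{1/2}$ into any matrix $b$ with
$b^\dagger b=L_2$, and we take $b$ to be \emph{upper triangular}. The moment map
constraint then allows us to make the orbit variable constant, so that the orbit
term drops out. The cotangent bundle term becomes
$\sum_k d\hat p^k\wedge d\log\vert b_{kk}\vert$, and the diagonal entries
$b_{kk}$ are found from a one-line recursion.

Triangular gauges have been used before in other reductions. The closest
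precedent is the derivation of the trigonometric Ruijsenaars-Schneider model from
the Heisenberg double of $U(n)$, also due to Feh\'er and Klim\v c\'\i k
\cite{FK-PL}. That paper has a triangular slice, a recursion that forces the
positions to be distinct, and a shift of the momenta analogous to (\ref{x})
below. Our Lemma 1 is a rational counterpart of its recursion. Sechin and Vasilev
\cite{SV}, extending \cite{F}, used a triangular gauge in a similar way for the
duals of the open Toda chains. What we add is the observation that $S_2$ is
globally gauge equivalent to a slice of this type, and the short proof that
results from it.

Sect.~2 recalls the reduction. Sect.~3 contains the statement of the theorem and
its complete proof, which uses only linear algebra and the general
Marsden-Weinstein theorem. In Sect.~4 we list some consequences.

\section{The reduction of $T^*GL(n,\bC)$}

We follow the conventions of \cite{FK}, writing $J$ for their $J^R$. Fix
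$n\geq 1$ and a real constant $\kappa\neq 0$. The matrices
\be
\xi(v):=\ri\kappa(vv^\dagger-\1_n),\qquad v\in\bC^n,\quad \vert v\vert^2=n,
\ee
form a coadjoint orbit $\cO\simeq \bC P_{n-1}$ of $U(n)$, and $\xi(v)$ determines
$v$ up to a phase. Let $\Omega^\cO$ be the Kirillov-Kostant-Souriau form of
$\cO$; we shall never need a formula for it. The phase space to be reduced is the
real manifold
\be
M:=T^*GL(n,\bC)\times\cO\simeq
\{(g,J,\xi)\,\vert\, g\in GL(n,\bC),\ J\in gl(n,\bC),\ \xi\in\cO\}
\ee
with the symplectic form
\be
\Omega^\ext=d\,\Re\,\tr(Jg^{-1}dg)+\Omega^\cO.
\label{Omega}\ee
The group $K:=U(n)\times U(n)$ acts on $M$ by
\be
\Psi_{\eta_L,\eta_R}(g,J,\xi(v)):=
(\eta_Lg\eta_R^{-1},\,\eta_RJ\eta_R^{-1},\,\xi(\eta_Lv)),
\label{action}\ee
with the equivariant moment map $((gJg^{-1})_++\xi,\,-J_+)$, where
$X_+:=\frac12(X-X^\dagger)$. The zero set $M_0$ of this map is given by the
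constraints
\be
J=J^\dagger,\qquad
gJg^{-1}-(gJg^{-1})^\dagger=2\ri\kappa(\1_n-vv^\dagger),
\label{constraint}\ee
and the reduced phase space is $M_0/K$.

The Marsden-Weinstein theorem \cite{MW} will be used in the following form.
Suppose that a compact group $\bar K$ acts on a symplectic manifold
$(M,\Omega^\ext)$ with an equivariant moment map, and that it acts freely on the
zero set $M_0$. Then $M_0$ is a submanifold, $M_0/\bar K$ is a manifold of
dimension $\dim M-2\dim\bar K$, the projection $\pi:M_0\to M_0/\bar K$ is a
submersion, and there is a unique symplectic form $\Omega^\red$ on $M_0/\bar K$
such that
\be
\pi^*\Omega^\red=\Omega^\ext\vert_{M_0}.
\label{red}\ee
In our case the circle $Z:=\{(c\1_n,c\1_n)\,\vert\,\vert c\vert=1\}$ acts
trivially. The moment map annihilates its Lie algebra, because the traces of the
two components add up to zero. We therefore take $\bar K:=K/Z$. We shall see that
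$\bar K$ acts freely on $M_0$, so that $M_0/K$ has dimension
$(4n^2+2n-2)-2(2n^2-1)=2n$.

\section{Gauge slices for the reduced phase space}

Let $w\in\bC^n$ be the column vector $(1,\ldots,1)^T$. For $\hat p\in\bR^n$ we put
$\bp:=\diag(\hat p^1,\ldots,\hat p^n)$, and we define
\be
\C:=\{\hat p\in\bR^n\,\vert\,\hat p^1>\cdots>\hat p^n\}.
\ee
To $(\hat p,\hat q)\in\C\times\bR^n$ we attach the column vector
$u=u(\hat p,\hat q)$ with components
\be
u_k:=e^{-\hat q_k}\prod_{j\neq k}
\left[1+\frac{4\kappa^2}{(\hat p^j-\hat p^k)^2}\right]^{\frac14}.
\label{u}\ee
For fixed $\hat p$, every vector with positive components arises from exactly one
$\hat q$.

\subsection{The triangular gauge}

For $\hat p\in\bR^n$, let $N(\hat p)$ be the upper triangular matrix that has
diagonal part $\bp$ and all entries above the diagonal equal to $-2\ri\kappa$. It
is the only upper triangular matrix with diagonal part $\bp$ that satisfies
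\be
N-N^\dagger=2\ri\kappa(\1_n-ww^\dagger).
\label{N}\ee

\medskip\noindent
\textbf{Lemma 1.}
\emph{Let $\hat p\in\bR^n$, and let $b$ be an invertible upper triangular matrix
such that $N(\hat p)b=b\bp$. Then the components of $\hat p$ are pairwise
distinct, and the column sums of $b$ are
\be
(w^\dagger b)_k=b_{kk}\prod_{j<k}
\left(1+\frac{2\ri\kappa}{\hat p^j-\hat p^k}\right)\neq0,
\qquad k=1,\ldots,n.
\label{sums}\ee}

\noindent
\textbf{Proof.}
Fix $k$ and put $s_j:=b_{jk}+\cdots+b_{kk}$ for $j\leq k$. For $j<k$, the $(j,k)$
entry of $N(\hat p)b=b\bp$ says that
$(\hat p^j-\hat p^k)b_{jk}=2\ri\kappa s_{j+1}$. As $b_{jk}=s_j-s_{j+1}$, this is
the recursion
\be
(\hat p^j-\hat p^k)\,s_j=(\hat p^j-\hat p^k+2\ri\kappa)\,s_{j+1}.
\label{rec}\ee
The bracket on the right is never zero, and $s_k=b_{kk}\neq0$. Descending
induction on $j$ gives $\hat p^j\neq\hat p^k$ and $s_j\neq0$ for all $j<k$.
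Solving the recursion for $s_1=(w^\dagger b)_k$ gives (\ref{sums}).
\emph{Q.E.D.}

\medskip

If $\hat p\in\C$, then $N(\hat p)$ has distinct diagonal entries. Its eigenvectors,
each unique up to scale, are therefore the columns of an invertible upper
triangular matrix. By Lemma 1 we can fix the scales by prescribing any non-zero
column sums. Hence there is a unique invertible upper triangular matrix
$b=b(\hat p,\hat q)$ such that
\be
N(\hat p)\,b=b\,\bp,\qquad b^\dagger w=u(\hat p,\hat q).
\label{b}\ee
It depends smoothly on $(\hat p,\hat q)$, as one sees by running (\ref{rec})
forward from $s_1=u_k$. By (\ref{N}) and (\ref{b}), the smooth map
\be
\sigma(\hat p,\hat q):=(b(\hat p,\hat q),\,\bp,\,\xi(w))
\label{sigma}\ee
sends $\C\times\bR^n$ into $M_0$. We call its image the triangular gauge.

\subsection{The Ruijsenaars gauge slice $S_2$}

The Lax matrix of the rational Ruijsenaars-Schneider model is
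\be
L_2(\hat p,\hat q)_{jk}:=
u_j\,\frac{2\ri\kappa}{2\ri\kappa+\hat p^j-\hat p^k}\,u_k.
\label{L2}\ee
The next statement is Theorem 2 of \cite{FK}, together with the two facts that are
needed to define $S_2$.

\medskip\noindent
\textbf{Theorem 1.}
\emph{For all $(\hat p,\hat q)\in\C\times\bR^n$, the matrix $L_2$ is positive
definite and the vector $L_2^{-1/2}u\in\bC^n$ has squared norm $n$. The map
\be
\iota_2:\C\times\bR^n\to M,\qquad
\iota_2(\hat p,\hat q):=\bigl(L_2^{1/2},\,\bp,\,\xi(L_2^{-1/2}u)\bigr),
\ee
is an embedding, its image $S_2$ is a global cross section of the $K$-orbits in
$M_0$, and
\be
\iota_2^*\Omega^\ext=\sum_k d\hat q_k\wedge d\hat p^k.
\label{Darboux}\ee
The projection $\pi$ restricts to a symplectomorphism from $S_2$, equipped with
this form, onto $(M_0/K,\Omega^\red)$.}

\medskip\noindent
\textbf{Proof.}
We first show that \emph{$\iota_2$ is a gauge transform of $\sigma$}. Multiply
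(\ref{N}) by $b^\dagger$ on the left and by $b$ on the right. By (\ref{b}), the
result is
\be
[\,b^\dagger b,\,\bp\,]=2\ri\kappa\,(b^\dagger b-uu^\dagger).
\label{comm}\ee
Read entry by entry, this says that $b^\dagger b=L_2$. Thus $L_2$ is positive
definite, and $\eta:=L_2^{-1/2}b^\dagger$ is unitary. We have $\eta b=L_2^{1/2}$
and $\eta w=L_2^{-1/2}u$. Hence the latter vector has squared norm $n$, the map
$\iota_2$ is well defined and smooth, and
\be
\iota_2(\hat p,\hat q)=\Psi_{\eta,\1_n}(\sigma(\hat p,\hat q))\in M_0.
\label{equiv}\ee

Next, \emph{every orbit in $M_0$ meets the triangular gauge}. Take
$(g,J,\xi(v))\in M_0$. Since $J$ is Hermitian, a suitable $\eta_R$ makes $J=\bp$
with $\hat p^1\geq\cdots\geq\hat p^n$. By the Gram-Schmidt process, a suitable
$\eta_L$ then makes $g$ upper triangular. Now $g\bp g^{-1}$ is upper triangular
with the real diagonal part $\bp$, so the diagonal of (\ref{constraint}) gives
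$\vert v_j\vert=1$ for all $j$. A diagonal $\eta_L$ therefore makes $v=w$, and
then (\ref{constraint}) means that $g\bp g^{-1}=N(\hat p)$. By Lemma 1,
$\hat p\in\C$ and no component of $g^\dagger w$ vanishes. A diagonal $\eta_R$
makes these components positive, without changing $J$, $v$ or $g\bp g^{-1}$. Then
$g^\dagger w=u(\hat p,\hat q)$ for some $\hat q$, and we have reached
$\sigma(\hat p,\hat q)$.

Moreover, \emph{no gauge freedom is left}. Suppose that $\Psi_{\eta_L,\eta_R}$
sends $\sigma(\hat p,\hat q)$ to $\sigma(\hat p',\hat q')$, and mark the
quantities at the second point by primes. The $J$-component shows that
$\hat p'=\hat p$ and that $\eta_R$ is diagonal. The $\xi$-component shows that
$\eta_Lw=cw$ with $\vert c\vert=1$. From $b'=\eta_Lb\eta_R^{-1}$ we then get
$u'=c^{-1}\eta_Ru$. As $u$ and $u'$ have positive components, $\eta_R=c\1_n$ and
$u'=u$. It follows that $\hat q'=\hat q$, $b'=b$ and $\eta_L=c\1_n$. Thus $K/Z$
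acts freely on $M_0$, and $\pi\circ\sigma=\pi\circ\iota_2$ is a smooth bijection
from $\C\times\bR^n$ onto the manifold $M_0/K$.

It remains to \emph{evaluate the symplectic form}. By (\ref{red}) and
(\ref{equiv}), $\iota_2^*\Omega^\ext=\sigma^*\Omega^\ext$. The orbit component of
$\sigma$ is constant, and $b^{-1}db$ is upper triangular with diagonal entries
$db_{kk}/b_{kk}$. So (\ref{Omega}) gives
\be
\sigma^*\Omega^\ext=d\,\Re\,\tr(\bp\,b^{-1}db)=\sum_kd\hat p^k\wedge dx_k,
\qquad x_k:=\log\vert b_{kk}\vert.
\label{px}\ee
Put $\Delta_{jk}=\Delta_{kj}:=\frac14\log[1+4\kappa^2(\hat p^j-\hat p^k)^{-2}]$.
The modulus of (\ref{sums}) reads $\log u_k=x_k+2\sum_{j<k}\Delta_{jk}$, while
(\ref{u}) reads $\log u_k=-\hat q_k+\sum_{j\neq k}\Delta_{jk}$. Therefore
\be
x_k=-\hat q_k+\sum_{j>k}\Delta_{jk}-\sum_{j<k}\Delta_{jk},
\label{x}\ee
and
\be
\sum_kd\hat p^k\wedge dx_k=\sum_kd\hat q_k\wedge d\hat p^k
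+\sum_{1\leq j<k\leq n}d(\hat p^j-\hat p^k)\wedge d\Delta_{jk}.
\ee
Every term of the last sum is zero, because $\Delta_{jk}$ is a function of
$\hat p^j-\hat p^k$. This proves (\ref{Darboux}).

Finally, $\pi\circ\iota_2$ is a smooth bijection between manifolds of dimension
$2n$ that pulls $\Omega^\red$ back to a non-degenerate form. Hence it is a
symplectomorphism. In particular, $\iota_2$ has the smooth left inverse
$(\pi\circ\iota_2)^{-1}\circ\pi$ on $M_0$, and so it is an embedding.
\emph{Q.E.D.}

\medskip\noindent
\textbf{Remark 1.}
Equation (\ref{comm}) is Ruijsenaars' commutation relation \cite{SR}. The way we
obtain it from the constraint and solve it is taken from \cite{FK}, with $b$ in
place of $L_2^{1/2}$. The Cauchy determinant, which is an input in \cite{FK}, is
here a by-product: (\ref{x}) gives
$\det L_2=\prod_k\vert b_{kk}\vert^2=\exp(-2\sum_k\hat q_k)$.

\section{Consequences for the dual pair of models}

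To connect Theorem 1 with the duality, we recall the standard description of the
Sutherland slice (see \cite{KKS,OP} and \cite[Theorem 1]{FK}), which was not used
above. With $\mathbf q:=\diag(q^1,\ldots,q^n)$, let
\be
L_1(q,p)_{kk}:=p_k,\qquad
L_1(q,p)_{jk}:=\frac{-\ri\kappa}{\sinh(q^j-q^k)}\quad(j\neq k).
\ee
The points $(e^{\mathbf q},L_1(q,p),\xi(w))$ with $(q,p)\in\C\times\bR^n$ form a
global cross section $S_1$ of the $K$-orbits in $M_0$, on which $\Omega^\ext$
restricts to $\sum_kdp_k\wedge dq^k$. The following known results \cite{SR,RS,FK}
are now quickly recovered.

\begin{enumerate}

\item
The map $(q,p)\mapsto(\hat p,\hat q)$ that matches gauge equivalent points of
$S_1$ and $S_2$ is a symplectomorphism. The spectra of $J$ and of $g^\dagger g$
are gauge invariant. Hence the $\hat p^k$ are the eigenvalues of $L_1(q,p)$, and
the $e^{2q^k}$ are the eigenvalues of $L_2(\hat p,\hat q)$. This is the Ruijsenaars
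duality.

\item
The functions $\tr(L_2^a)=\sum_ke^{2aq^k}$ depend on $q$ only, so they are in
involution with respect to $\sum_kd\hat q_k\wedge d\hat p^k$. As in \cite{AFG},
this is a corollary of the theorem and not an ingredient of its proof.

\item
The variables $x_k$ in (\ref{px}) are the asymptotic positions of the Sutherland
particles. Indeed, the Sutherland flow is the projection of the flow
$(ge^{tJ},J,\xi)$ of $\frac12\Re\,\tr(J^2)$. Thus the $e^{q^k(t)}$ are the ordered
singular values of $be^{t\bp}$. If $D$ is the diagonal part of $b$, then
\be
be^{t\bp}=De^{t\bp}A(t),\qquad A(t):=e^{-t\bp}D^{-1}be^{t\bp}\to\1_n
\quad\hbox{as}\quad t\to+\infty,
\ee
since $b$ is upper triangular and $\hat p\in\C$. Multiplication by $A(t)$ changes
each singular value by a factor between $\Vert A(t)^{-1}\Vert^{-1}$ and
$\Vert A(t)\Vert$. Consequently,
\be
q^k(t)=t\hat p^k+x_k+o(1)\quad\hbox{as}\quad t\to+\infty,
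\ee
and (\ref{x}) displays the factorized form of the asymptotics found in \cite{SR}.

\end{enumerate}

The last item indicates why the triangular gauge makes the calculation short.
Its natural coordinates $(x,\hat p)$ are the outgoing scattering data of the
Sutherland model, and (\ref{px}) shows that these are canonical without taking any
limit. The Ruijsenaars-Schneider variables differ from them only by a sign and by
the two-body shifts in (\ref{x}).

\end{document}
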